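# Tower-type Ramsey numbers of tight cycles versus cliques

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mubayi and Rödl asked whether the Ramsey number of a fixed $k$-uniform tight cycle versus an $n$-vertex clique is a tower in $n$ whose height grows with $k$, when the length of the cycle is not divisible by $k$. For lengths above $k+1$, only single-exponential lower bounds were known. We prove a lower bound of height $k-2$, one less than the height of the upper bound. We also determine the exact tower height for a large class of tightly connected hypergraphs. The construction adapts the layered local maxima argument that Du, Hu, Liu and Wang used for $r_4(5,n)$.

## 1. Introduction

For a $k$-uniform hypergraph ($k$-graph) $F$, let $r(F,n)$ be the least $N$ such that every $N$-vertex $k$-graph contains $F$ or an independent set of size $n$. Put $\operatorname{twr}_1(x)=x$ and $\operatorname{twr}_{i+1}(x)=2^{\operatorname{twr}_i(x)}$. Throughout, $n$ is sufficiently large, and $c,C$ denote positive constants independent of $n$.

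For $s>k$, the *tight cycle* $C_s^{(k)}$ has vertex set $\mathbb Z_s$ and edges $\{i,i+1,\dots,i+k-1\}$. Two edges of a $k$-graph are *adjacent* if they share $k-1$ vertices. The connected classes of edges under adjacency are the *tight components*. A $k$-graph is *tightly connected* if it has one tight component and no isolated vertices.

### Previous results

If $k\mid s$, then $C_s^{(k)}$ is $k$-partite and $r(C_s^{(k)},n)$ is polynomial in $n$. For $k\nmid s$, Mubayi and Rödl [9] gave the bounds
$$2^{cn^{k-2}}<r(C_s^{(k)},n)<\operatorname{twr}_{k-1}(n^C).$$
The upper bound is that of Erdős and Rado [6], which holds for every fixed $k$-graph. Mubayi and Rödl suggested that the true growth is of tower type. The question appears as Problem 8.10 in the survey of Mubayi and Suk [10].

**Problem.** For fixed $s>k+1>4$ with $k\nmid s$, and in particular for $s=k+2$, is $r(C_s^{(k)},n)$ at least a tower in a power of $n$ whose height grows with $k$?

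For $s=k+1$ the cycle is a clique. Du, Hu, Liu and Wang [3] recently showed that the height is then $k-1$, and their exponent was improved in [7]. This gives no lower bound for longer cycles.

Let $C_{s,d}^{(k)}$ be the tight cycle with $d$ consecutive edges deleted. Bai, Hu, Liu and Wang [1] proved $r(C_{s,d}^{(k)},n)>2^{cn^{k-d-2}\log n}$ for $1\le d\le k-3$, $s>2k$ and $k\nmid s$. They remarked that this is probably not optimal.

For a general tightly connected $F$ that is not $k$-partite, Conlon, Fox, Gunby, He, Mubayi, Suk, Verstraëte and Yu [2] proved $r(F,n)\ge 2^{cn^{2/k}}$. The exponent is improved in [1] under a further connectivity assumption. When $F$ has $t$ edges on $k+1$ vertices and $3\le t\le k-1$, the tower height is known to be $t-1$ [11, 13]. Sharper estimates for $t\le k-2$ are in [1].

### New results

A *closed tight walk* of length $s$ is a cyclic sequence $(v_i)_{i\in\mathbb Z_s}$ in which every $k$ consecutive terms form an edge. Our main theorem answers the Problem affirmatively.

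**Theorem 1.** For every $k\ge4$ there is $c=c(k)>0$ such that, for all large $n$, some $k$-graph has at least $\operatorname{twr}_{k-2}(n^c)$ vertices, no independent $n$-set, and no closed tight walk of length not divisible by $k$. Consequently, for all $s>k$ with $k\nmid s$,
$$r(C_s^{(k)},n)>\operatorname{twr}_{k-2}(n^c).$$

The method applies to any tightly connected $k$-graph $F$. Let $\sim$ be the equivalence relation on $V(F)$ generated by putting $x\sim y$ whenever $S\cup\{x\}$ and $S\cup\{y\}$ are edges for some $(k-1)$-set $S$. Adjacent edges meet each equivalence class in equally many vertices, so all edges do. These intersection sizes form a partition of the integer $k$, which we call the *type* of $F$. All its parts equal $1$ exactly when $F$ is $k$-partite.

For $j\in\{2,3\}$, let $\sigma_j$ be the sum of the parts that are at least $j$, and put
$$h_j=\begin{cases}\sigma_j&\text{if at most one part is at least }j,\\ \sigma_j-1&\text{otherwise.}\end{cases}$$

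**Theorem 2.** Let $k\ge4$, and let $F$ be a tightly connected $k$-graph that is not $k$-partite. Then
$$\operatorname{twr}_{\max\{2,\,\min\{h_3,k-2\}\}}(n^c)\le r(F,n)\le \operatorname{twr}_{\min\{h_2,k-1\}}(n^C).$$
In particular, suppose that no part of the type equals $2$, and write $h=h_2=h_3$. If $h\le k-2$, then $r(F,n)=\operatorname{twr}_h(n^{\Theta(1)})$. Otherwise the two bounds have heights $k-2$ and $k-1$.

The $k$-graph with $t$ edges on $k+1$ vertices has type $(t-1,1,\dots,1)$, so Theorem 2 contains the tower heights found in [11, 13]. It also gives the exact height for many of the cycles with deleted edges studied in [1].

**Corollary 3.** Let $k\ge4$ and $s\ge k+2$.

(a) If $k\nmid s$, then $r(C_{s,1}^{(k)},n)\ge\operatorname{twr}_{k-2}(n^c)$.

(b) If $s\equiv\pm1\pmod k$ and $2\le d\le k-2$, then $r(C_{s,d}^{(k)},n)=\operatorname{twr}_{k-d}(n^{\Theta(1)})$.

We do not close the remaining gap of one exponential for $C_s^{(k)}$, and for $k=4$ we do not improve on [9]. Our last result explains the difficulty. Let $r_3(n,n)$ be the two-colour Ramsey number of the complete $3$-graph on $n$ vertices.

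**Theorem 4.** Let $k\ge4$. A $k$-graph with no independent $n$-set and no closed tight walk of length not divisible by $k$ has at most $\operatorname{twr}_{k-3}\big(r_3(n^5,n^5)^C\big)$ vertices.

Thus the height of the construction in Theorem 1 is optimal if $r_3(n,n)\le 2^{n^{O(1)}}$. Raising it to $k-1$ for any $k$ would prove that $r_3(n,n)$ is double exponential in a power of $n$, which is the well-known open problem of Erdős, Hajnal and Rado [5].

### The method

We use Erdős–Hajnal stepping-up together with the key idea of [3], which builds on [12, 13]. A set of polynomial size contains either a long monotone pattern or many nested layers of local maxima. Non-monotone tuples can be made edges according to the same pair colouring that governs the monotone ones. In the layered case, one then forces an edge by applying the pigeonhole principle to the colours joining lower maxima to the top one.

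In [3] this idea excludes one five-vertex configuration. We use it to keep monotone and non-monotone edges in different tight components. We can then carry an invariant of whole components, their *cuts*, through every step.

Zigzag patterns were used in [11], and separate input hypergraphs for the two monotone directions appear in [8]. Our starting hypergraph is a variant of a construction in [2]. The permutation groups in Section 7 follow Sankar [14].

## 2. Layers of maxima

For distinct nonnegative integers $x,y$, let $\delta(x,y)$ be the largest position in which their binary digits differ, with positions numbered from $0$. For $x<y<z$ we have the standard properties
$$\delta(x,y)\ne\delta(y,z),\qquad \delta(x,z)=\max\{\delta(x,y),\delta(y,z)\}.\tag{1}$$
Let $I_d(x)$ be the interval of the form $\{j2^d,\dots,(j+1)2^d-1\}$ containing $x$. An integer $y\neq x$ lies in $I_d(x)$ exactly when $\delta(x,y)<d$.

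For $S=\{x_1<\dots<x_m\}$, write $\delta_i=\delta(x_i,x_{i+1})$ and $\delta(S)=(\delta_1,\dots,\delta_{m-1})$. Call $S$ *increasing*, *decreasing* or *monotone* if $\delta(S)$ is so. Call $\{x_i,x_{i+1}\}$ a *twin pair* of $S$ if $\delta_i$ is smaller than each neighbouring term of $\delta(S)$. The following facts are immediate from (1).

* **(D1)** The largest term of $\delta(S)$ occurs only once.
* **(D2)** If $S$ is monotone, the sequences $\delta(S')$ with $S'\subseteq S$ and $|S'|\ge2$ are exactly the nonempty subsequences of $\delta(S)$.
* **(D3)** Distinct twin pairs of $S$ are disjoint. A twin pair of $S$ is a twin pair of every subset containing it. A monotone set has only one twin pair.

A *tree of depth $0$* is a one-element set. A *tree of depth $t\ge1$* is a union $S_0\cup S_1$ of two trees of depth $t-1$ such that $\max S_0<\min S_1$ and $\delta(\max S_0,\min S_1)$ exceeds all terms of $\delta(S_0)$ and $\delta(S_1)$. We call this value the *root*, and we call $S_0,S_1$ the *left* and *right halves*. By induction, the elements in positions $2i-1$ and $2i$ of a tree form a twin pair.

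The next lemma is the selection of layered maxima from [3], in the form we need.

**Lemma 5.** Let $t\ge1$. A set with more than $(2n)^{t-1}$ elements contains a monotone set of size $n+1$ or a tree of depth $t$.

*Proof.* Any two elements form a tree of depth $1$. Let $t\ge2$, and suppose that $S$ contains neither structure. Split $S$ into a left and a right piece at the largest term of $\delta(S)$. One piece contains no tree of depth $t-1$, so by induction it has at most $(2n)^{t-2}$ elements. Discard that piece and repeat with the other, until one element remains.

The values at which we split strictly decrease. Hence the remaining element, together with one element from each discarded left piece, forms a decreasing set. So at most $n-1$ left pieces were discarded, and similarly at most $n-1$ right pieces. Therefore $|S|\le(2n-2)(2n)^{t-2}+1\le(2n)^{t-1}$. ∎

## 3. Cuts and the starting hypergraph

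Let $K$ be a tight component of an $m$-graph whose vertices are integers. We call $p\in[m-1]=\{1,\dots,m-1\}$ a *cut* of $K$ if there is an integer $\theta$, called a *threshold*, such that every edge of $K$ has exactly $p$ vertices smaller than $\theta$.

A set is *rainbow* under a colouring of pairs if all its pairs have different colours.

**Lemma 6.** Fix $b\ge4$. For large $D$ there is a $b$-graph on $\{0,\dots,2^D-1\}$ with no independent set of size $D^{b^3}$, in which every tight component has all of $1,\dots,b-1$ as cuts. Moreover, there is a colouring $\phi$ of pairs with $\binom b2$ colours under which every edge is rainbow.

*Proof.* Give each pair of vertices an independent, uniformly random label
$$(\phi,\psi)\in\tbinom{[b]}2\times\{0,\dots,D-1\}^{b-1}.$$
Make $e=\{x_1<\dots<x_b\}$ an edge if, for all $i<j$, the pair $x_ix_j$ has label $(\{i,j\},\delta(e))$. Every edge is then rainbow under $\phi$.

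A given $b$-set is an edge with probability $\pi=\big(\binom b2D^{b-1}\big)^{-\binom b2}$. By greedy selection, every $n$-set contains at least $\binom n2/\binom b2^2$ subsets of size $b$, no two of which share a pair. These are edges independently. So the expected number of independent $n$-sets is at most
$$2^{Dn}\exp\left(-\pi\tbinom n2\big/\tbinom b2^2\right).$$
Since $1+(b-1)\binom b2<b^3$, this is less than $1$ for $n=D^{b^3}$ and large $D$. Fix a labelling with no independent set of this size.

Let $e,e'$ be adjacent edges. The labels of their common pairs show that $\delta(e)=\delta(e')$, and that each common vertex has the same position in both edges. Fix $p\in[b-1]$. The vertices $x_p,x_{p+1}$ of $e$ lie in the lower and upper halves of the interval
$$I_{\delta_p+1}(x_p)=I_{\delta_p+1}(x_{p+1}).$$
At least one of them belongs to $e'$, so $e'$ determines the same interval. The interval is therefore constant on each tight component. The first element of its upper half is a threshold for $p$. ∎

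## 4. Stepping up with cuts

**Lemma 7.** Let $m\ge5$, and let $P$ be the set of odd elements or the set of even elements of $[m-1]$. Let $G^-,G^+$ be $(m-1)$-graphs on $\{0,\dots,M-1\}$ with no independent $n$-set. If $m=5$, assume also that all their edges are rainbow under a colouring $\phi$ of pairs with six colours.

Then there is an $m$-graph $H$ on $\{0,\dots,2^M-1\}$, with no independent set of size $(2n)^{m+3}$, in which each tight component $K$ satisfies one of the following.

1. For some tight component $K'$ of $G^-$, every cut of $K'$ is a cut of $K$.
2. For some tight component $K'$ of $G^+$, the number $p+1$ is a cut of $K$ whenever $p$ is a cut of $K'$.
3. Every element of $P$ is a cut of $K$.

*Proof.* Write $\bar d=M-1-d$. A set $e=\{x_1<\dots<x_m\}$ is an edge of $H$ in three cases.

* It is a *decreasing edge* if it is decreasing and its *image* $\{\bar\delta_1,\dots,\bar\delta_{m-1}\}$ is an edge of $G^-$.
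* It is an *increasing edge* if it is increasing and its *image* $\{\delta_1,\dots,\delta_{m-1}\}$ is an edge of $G^+$.
* It is a *zigzag edge* if it satisfies (Z1)–(Z3) below.

**(Z1)** $\delta_p>\delta_q$ whenever $p\in P$, $q\in[m-1]$ and $|p-q|=1$.

**(Z2)** $\delta_p>\delta_q$ whenever $p\in P\cap\{1,m-1\}$ and $2\le q\le m-2$.

**(Z3)** If $m=5$ and $P=\{1,3\}$, then $\phi(\bar\delta_1,\bar\delta_3)=\phi(\bar\delta_1,\bar\delta_4)$. If $m=5$ and $P=\{2,4\}$, then $\phi(\delta_4,\delta_2)=\phi(\delta_4,\delta_1)$.

Partition the positions $1,\dots,m$ into *blocks*. These are the pairs $\{q,q+1\}$ for $q\in[m-1]\setminus P$, the singleton $\{1\}$ if $1\in P$, and the singleton $\{m\}$ if $m-1\in P$. Let $g\ge2$ be the number of pair blocks. Condition (Z1) says that each pair block holds a twin pair.

**Step 1: every set of size $(2n)^{m+3}$ contains an edge.** Apply Lemma 5. Suppose first that we obtain a monotone set of size $n+1$. Its $n$ distinct $\delta$-values contain an edge of $G^+$, and their reflections contain an edge of $G^-$. By (D2), the set contains an edge of $H$. So assume that we obtain a tree $S$ of depth $m+3$.

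Suppose $m\ge6$. Let $S_0,S_1$ be the left and right halves of $S$, and let $S_{10},S_{11}$ be those of $S_1$. Take the first $2g$ elements of $S_{10}$, which form $g$ twin pairs. Add an element of $S_0$ if $1\in P$, and an element of $S_{11}$ if $m-1\in P$. The roots of $S$ and $S_1$ exceed all $\delta$-values within $S_{10}$, so the resulting $m$-set satisfies (Z1) and (Z2).

Suppose $m=5$ and $P=\{1,3\}$, so that $S$ has depth $8$. Put $T_0=S$, let $T_{i+1}$ be the right half of $T_i$, and let $d_i$ be the root of $T_i$. Then $d_0>d_1>\dots>d_7$. As there are six colours, some $1\le i<j\le7$ satisfy
$$\phi(\bar d_0,\bar d_i)=\phi(\bar d_0,\bar d_j).$$
Choose $x_1$ in the left half of $T_0$, and $x_2<x_3$ in the left half of $T_i$. Choose $x_4$ and $x_5$ in the left and right halves of $T_j$. Then $\delta_1=d_0$, $\delta_2<d_i$, $\delta_3=d_i$ and $\delta_4=d_j$, so these vertices form a zigzag edge. For $P=\{2,4\}$, exchange left and right and omit the bars.

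**Step 2: edges of different kinds are not adjacent.** By (D2), an increasing edge and a decreasing edge cannot share $m-1$ vertices. Now let $f$ be an $(m-1)$-subset of a zigzag edge. We show that $f$ lies in no monotone edge.

If $g\ge3$, then $f$ retains two twin pairs and is not monotone, by (D3). The case $g=2$ occurs only if $m=5$, or if $m=6$ and $P=\{1,3,5\}$.

In the latter case we have $\delta_1,\delta_5>\delta_3>\delta_2,\delta_4$. Up to left–right symmetry, $\delta(f)$ is $(\delta_2,\delta_3,\delta_4,\delta_5)$ or $(\delta_1,\delta_3,\delta_4,\delta_5)$. Neither is monotone.

If $m=5$ and $P=\{1,3\}$, then $\delta_1>\delta_3>\delta_2,\delta_4$, and $\delta(f)$ is one of
$$(\delta_2,\delta_3,\delta_4),\qquad(\delta_1,\delta_2,\delta_3),\qquad(\delta_1,\delta_3,\delta_4).$$
Only the last is monotone, and it is decreasing. If such an $f$ lay in a decreasing edge, then by (D2) the values $\bar\delta_1,\bar\delta_3,\bar\delta_4$ would lie in an edge of $G^-$. That edge is rainbow, contradicting (Z3). The case $P=\{2,4\}$ is symmetric.

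Hence each tight component $K$ of $H$ consists of edges of one kind.

**Step 3: monotone components.** By (D2), the images of adjacent monotone edges share at least $m-2$ elements, so they are equal or adjacent. Thus the images of all edges of $K$ lie in one tight component $K'$ of $G^+$ or $G^-$. Let $p\in[m-2]$ be a cut of $K'$ with threshold $\theta$.

If $K$ is increasing, each $e\in K$ satisfies $\delta_p<\theta\le\delta_{p+1}$. Hence
$$e\cap I_\theta(x_1)=\{x_1,\dots,x_{p+1}\}.$$
This set has at least two elements, so $I_\theta(x_1)=I_\theta(\min f)$ for every $(m-1)$-subset $f$ of $e$. Adjacent edges therefore determine the same interval. The integer just after this interval is a threshold for the cut $p+1$ of $K$.

If $K$ is decreasing, each $e\in K$ satisfies $\delta_p\ge M-\theta>\delta_{p+1}$. Hence
$$e\cap I_{M-\theta}(x_m)=\{x_{p+1},\dots,x_m\}.$$
This set also has at least two elements. Using $\max f$ in place of $\min f$, we see that the interval is constant on $K$. Its first element is a threshold for the cut $p$.

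**Step 4: zigzag components.** Let $e=\{x_1<\dots<x_m\}$ and $e'=\{x'_1<\dots<x'_m\}$ be adjacent zigzag edges. Write
$$f=e\setminus\{x_i\}=e'\setminus\{x'_j\}=\{y_1<\dots<y_{m-1}\},$$
where we may assume $i\le j$.

We claim that $i$ and $j$ lie in the same block. Otherwise $i\le p<j$ for some $p\in P$. Then $y_t=x'_t$ for $t\le p$, and $y_t=x_{t+1}$ for $t\ge p$.

* If $1<p<m-1$, then $\{y_{p-1},y_p\}$ is a twin pair of $e'$ and $\{y_p,y_{p+1}\}$ is a twin pair of $e$. These are overlapping twin pairs of $f$, contradicting (D3).
* If $p=1$, then $\{y_1,y_2\}=\{x_2,x_3\}$ is a twin pair of $f$. But $y_1=x'_1$ and $y_2,y_3\in\{x'_2,x'_3,x'_4\}$. So (Z2) for $e'$ gives $\delta(y_1,y_2)>\delta(y_2,y_3)$, a contradiction.
* The case $p=m-1$ is symmetric to the case $p=1$.

This proves the claim. It follows that *for every pair block, some vertex occupies that block in both $e$ and $e'$.*

Let $p\in P$ with $1<p<m-1$. For any $y\in\{x_{p-1},x_p\}$ and $z\in\{x_{p+1},x_{p+2}\}$, condition (Z1) gives
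$$I_{\delta(y,z)}(z)=I_{\delta_p}(x_{p+1}).$$
We can choose $y,z$ to occupy these two blocks in $e'$ as well. So this interval is constant on $K$. It contains $x_{p+1}$ but not $x_p$, so its first element is a threshold for $p$.

Finally, take $y$ in the first pair block of $e$ and $z$ in the last. By (Z1),
$$\delta(y,z)=\max\{\delta_p:p\in P,\ 1<p<m-1\},$$
and this exceeds every $\delta_q$ with $q\notin P$. Thus $I_{\delta(y,z)+1}(z)$ contains all vertices in pair blocks and does not depend on the choice of $y,z$. As before, it is constant on $K$. By (Z2), it contains no vertex in a singleton block. Its ends therefore give the cut $1$ if $1\in P$, and the cut $m-1$ if $m-1\in P$. ∎

We now iterate the lemma.

**Proposition 8.** Let $4\le b\le k$. Let $\mathcal P$ be a family of subsets of $[k-1]$ with the following properties.

(a) Every interval of $b-1$ integers in $[k-1]$ belongs to $\mathcal P$.

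(b) For every interval $J\subseteq[k-1]$ of at least $b$ integers, the set of odd elements of $J$ or the set of even elements of $J$ belongs to $\mathcal P$.

Then there is a $k$-graph on at least $\operatorname{twr}_{k-b+2}(n^c)$ integers, with no independent $n$-set, in which the set of cuts of every tight component contains a member of $\mathcal P$.

*Proof.* Let $D$ be large, and put $N_b=2^D$ and $N_{m+1}=2^{N_m}$. For $b\le m\le k$ and $0\le a\le k-m$, we construct an $m$-graph $G_{m,a}$ on $\{0,\dots,N_m-1\}$. It will have independence number $D^{O(1)}$, and each of its tight components will have a set $Q$ of cuts with $a+Q\in\mathcal P$.

For $m=b$, use the same hypergraph from Lemma 6 for every $a$. This works by (a).

For $m>b$, apply (b) to $J=a+[m-1]$. This gives a parity class $P$ of $[m-1]$ with $a+P\in\mathcal P$. Apply Lemma 7 with this $P$ and with
$$G^-=G_{m-1,a},\qquad G^+=G_{m-1,a+1}.$$
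If $m=5$, then $b=4$ and Lemma 6 supplies the required six-colouring. Each of the three conclusions of Lemma 7 gives a suitable set $Q$, and the independence number remains polynomial in $D$.

The $k$-graph $G_{k,0}$ has $\operatorname{twr}_{k-b+2}(D)$ vertices and no independent set of size $D^C$, where $C=C(k)$. Take $D=\lfloor n^{1/C}\rfloor$. ∎

## 5. The lower bounds

**Proof of Theorem 1.** Let $b=4$, and let $\mathcal P$ consist of the subsets of $[k-1]$ that contain two distinct coprime elements. Condition (a) is clear. Condition (b) holds because any four consecutive integers include two consecutive odd numbers. Proposition 8 gives a $k$-graph with at least $\operatorname{twr}_{k-2}(n^c)$ vertices and no independent $n$-set, in which every tight component has two distinct coprime cuts.

Let $(v_i)_{i\in\mathbb Z_s}$ be a closed tight walk. Its edges lie in one tight component. Let $p$ be a cut of that component with threshold $\theta$. Put $w_i=1$ if $v_i<\theta$, and $w_i=0$ otherwise. Then
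$$w_i+w_{i+1}+\dots+w_{i+k-1}=p\quad\text{for all }i.$$
Hence $w_{i+k}=w_i$, so $w$ has period $g=\gcd(k,s)$. It follows that $k/g$ divides $p$. Applying this to two coprime cuts gives $k/g=1$, that is, $k\mid s$. ∎

For a general tightly connected $F$ we use the following observation.

**Observation 9.** Suppose that a copy of $F$ lies in a tight component with cuts $p_1<\dots<p_t$. Then the parts of the type of $F$ can be divided into groups with sums
$$p_1,\ p_2-p_1,\ \dots,\ p_t-p_{t-1},\ k-p_t.$$

Indeed, if $S\cup\{x\}$ and $S\cup\{y\}$ are edges of the copy, then $x$ and $y$ lie on the same side of each threshold. So no threshold separates an equivalence class of $\sim$.

**Proof of the lower bound in Theorem 2.** With $b=k$, Lemma 6 gives a hypergraph whose tight components are all $k$-partite. Hence $r(F,n)\ge2^{n^c}$.

It remains to treat the case $h:=\min\{h_3,k-2\}\ge3$. Put $b=k-h+2\ge4$. Let $\mathcal P$ consist of the nonempty sets $P\subseteq[k-1]$ whose consecutive elements differ by at most $2$ and which satisfy
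$$\max P-\min P\ge b-2=k-h.$$
Condition (a) is clear. For (b), take the elements of $J$ with the same parity as $\min J$. Proposition 8 gives a $k$-graph with at least $\operatorname{twr}_h(n^c)$ vertices and no independent $n$-set.

Suppose that it contains $F$. The copy lies in one tight component, which has a set of cuts $P\in\mathcal P$. Apply Observation 9. Every group except the first and last has sum at most $2$, so all parts of size at least $3$ lie in these two groups. Their sums $u=\min P$ and $v=k-\max P$ satisfy $u,v\ge1$ and $u+v\le h\le h_3$.

If exactly one part is at least $3$, then $\sigma_3\le\max\{u,v\}\le h_3-1=\sigma_3-1$. If two or more are, then $\sigma_3\le u+v\le h_3=\sigma_3-1$. Both are impossible. ∎

## 6. The upper bound, and cycles with deleted edges

We recall the Erdős–Rado reduction [6] in ordered form.

**Lemma 10.** Let $k\ge3$ and $M\ge2$, and let $H$ be a $k$-graph on a linearly ordered set of at least $2^{M^k}$ vertices. There are a set $X$ of $M-1$ vertices and a $(k-1)$-graph $G$ on $X$ such that a $k$-subset of $X$ is an edge of $H$ exactly when its first $k-1$ vertices form an edge of $G$. In particular, every independent set of $G$ is independent in $H$.

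*Proof.* Initially every vertex is a candidate. At step $i$, remove the least candidate $z_i$. Classify each remaining candidate $y$ according to which sets $S\cup\{y\}$ are edges, where $S$ ranges over the $(k-1)$-subsets of $\{z_1,\dots,z_i\}$ containing $z_i$. Keep a largest class.

While at least two candidates remain, a step reduces their number by a factor of at most $2^{M^{k-2}+1}$. So we can choose $z_1<\dots<z_M$. Let $X=\{z_1,\dots,z_{M-1}\}$, and make $S$ an edge of $G$ if $S\cup\{z_M\}$ is an edge of $H$. ∎

**Lemma 11.** Fix $u,v\ge1$ with $u+v\le k$, and fix $t\ge k$. Let $H$ be a $k$-graph on a linearly ordered set of at least $\operatorname{twr}_{u+v-1}(n^C)$ vertices, with no independent $n$-set, where $C=C(k,t)$ is sufficiently large. Then there are $t$-sets $A_1<\dots<A_w$, with $w=k-u-v+2$, such that every set with $u$ vertices in $A_1$, $v$ vertices in $A_w$ and one vertex in each other $A_i$ is an edge.

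*Proof.* We use induction on $u+v$. Suppose $u=v=1$, and take $n$ disjoint intervals of $L$ vertices each. Every choice of one vertex from each interval contains an edge. By averaging, some $k$ of the intervals span at least $L^k/\binom nk$ edges with one vertex in each.

Erdős [4] proved that an $N$-vertex $k$-graph with no complete $k$-partite subgraph with parts of size $t$ has $O_{k,t}(N^{k-1/t^{k-1}})$ edges. So if $L$ is a sufficiently large power of $n$, the edges just found contain such a subgraph. Each of its parts lies in a single interval, and different parts lie in different intervals, as required.

If $u+v>2$, we may assume $v\ge2$ by reversing the order. Apply Lemma 10, and then apply the induction hypothesis to $G$ with parameters $u$ and $v-1$. The resulting sets $A_i$ also work for $H$. The reduction costs one exponential and an increase in $C$. ∎

**Proof of the upper bound in Theorem 2.** If the type is $(k)$, use the general bound $r(F,n)\le\operatorname{twr}_{k-1}(n^C)$ from [6]. Otherwise, let $u$ be a part of size at least $2$. If there are other parts of size at least $2$, merge their classes and let $v$ be their sum. If there are none, let $v=1$ be one of the remaining parts.

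In both cases $u+v-1=h_2\le k-1$, and every other class meets each edge exactly once. So $F$ is contained in the configuration of Lemma 11 with $t=|V(F)|$. ∎

**Proof of Corollary 3.** For $1\le d\le k-2$, write the edges of $C_{s,d}^{(k)}$ as $\{v_i,\dots,v_{i+k-1}\}$ with $0\le i\le s-d-1$. The subscripts that occur are $0,\dots,s+k-d-2$, and the coincidences among the vertices are $v_j=v_{j+s}$ for $0\le j\le k-d-2$. This hypergraph is tightly connected.

Since $s\ge k+2$, only consecutive edges are adjacent. Thus $\sim$ is generated by the relations $v_i\sim v_{i+k}$ with both subscripts in the above range. Each edge has one subscript in each residue class modulo $k$. So the parts of the type are the component sizes of the graph on $\mathbb Z_k$ with edges
$$\{j,j+s\},\qquad 0\le j\le k-d-2.$$

(a) Let $g=\gcd(k,s)<k$. The permutation $j\mapsto j+s$ of $\mathbb Z_k$ has $g$ cycles, each of length $k/g$. For $d=1$, our graph omits only the arcs starting at $k-2$ and $k-1$. If $g>1$, these arcs lie in different cycles, so every part of the type equals $k/g>1$. If $g=1$, the type has at most two parts. In either case, Observation 9 shows that no copy lies in a component with two distinct coprime cuts. So the hypergraph constructed for Theorem 1 contains no $C_{s,1}^{(k)}$.

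(b) Here the graph consists of a path on $k-d$ vertices and $d$ isolated vertices. The type is $(k-d,1,\dots,1)$, and both bounds in Theorem 2 have height $k-d$. ∎

## 7. Proof of Theorem 4

Let $H$ be as in the theorem, and put $R=r_3(n^5,n^5)$. Suppose that $H$ has more than $\operatorname{twr}_{k-3}(R^C)$ vertices, with $C$ large. Order the vertices and apply Lemma 10 a total of $k-4$ times. We obtain a set $X$ of $R+k-4$ vertices and a $4$-graph $G$ on $X$ with no independent $n$-set. A $k$-subset of $X$ is an edge of $H$ exactly when its first four vertices form an edge of $G$. Let $Z$ be the last $k-4$ vertices of $X$, and put $Y=X\setminus Z$.

For a triple $T\subseteq Y$, let
$$W(T)=\{w\in Y: w>\max T,\ T\cup\{w\}\in G\}.$$
Let $G'$ be the $4$-graph on $Y$ whose edges are the sets $T\cup\{w\}$ with $w\in W(T)$ and $|W(T)|\ge k$. A subset of $Y$ of size $L=n^5$ contains at least $\binom L4/\binom n4\ge nL^3$ edges of $G$, and at most $kL^3$ of them are missing from $G'$. So $G'$ has no independent set of size $n^5$.

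In any uniform hypergraph, place distinct tokens on the vertices of an edge. A *move* transfers one token to a new vertex so that the tokens again occupy an edge. The sequences of moves that start and end at an edge $e$ induce a group $\Gamma(e)$ of permutations of $e$.

**Claim.** For every edge $f$ of $G'$, the group $\Gamma_{G'}(f)$ is not transitive.

*Proof.* Suppose that it is transitive. Write $f=T\cup\{w\}$ with $w=\max f$, and let $e=f\cup Z$, which is an edge of $H$. Keeping the tokens on $Z$ fixed shows that $\Gamma_H(e)$ contains $\Gamma_{G'}(f)$.

We can also move the tokens on $Z$ into $W(T)\setminus\{w\}$, permute the $k-3$ tokens in $W(T)$ arbitrarily using a spare vertex, and move back. So $\Gamma_H(e)$ contains all permutations of $Z\cup\{w\}$. If $k\ge5$, conjugation gives every transposition between $f$ and $Z$, so $\Gamma_H(e)$ is the full symmetric group. If $k=4$, then $\Gamma_H(e)$ contains a product of two disjoint transpositions, as every transitive subgroup of $S_4$ does.

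In either case, we can list $e$ as $(x_1,\dots,x_k)$ so that some sequence of moves takes this list of token positions to $(x_{j+1},\dots,x_k,x_1,\dots,x_j)$, with $0<j<k$. Concatenate the successive lists, and then append $x_{j+1},\dots,x_k$. Successive lists differ in one coordinate, so any $k$ consecutive terms form an edge. The sequence begins and ends with $x_1,\dots,x_k$, so it is a closed tight walk when read cyclically. Its length is $-j$ modulo $k$, a contradiction. ∎

In each tight component of $G'$, choose an edge $f$ and mark the tokens on one orbit of $\Gamma_{G'}(f)$. Moving the tokens marks a nonempty proper subset of every edge in the component. This subset does not depend on the route, because the orbit is invariant. Adjacent edges have the same marked vertices in their common triple.

Colour each triple contained in an edge of $G'$ by the parity of its number of marked vertices. Colour the other triples of $Y$ arbitrarily. Every edge of $G'$ contains triples of both colours, since we may delete either a marked or an unmarked vertex. So every monochromatic set is independent in $G'$. But $|Y|=R$, so there is a monochromatic set of size $n^5$. This contradiction proves Theorem 4. ∎
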